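\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\Kb}{\mathbb{K}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\ef}{\mathfrak{e}}
\newcommand{\qf}{\mathfrak{q}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\ebf}{\mathbf{e}}
\newcommand{\ubf}{\mathbf{u}}
\newcommand{\vbf}{\mathbf{v}}
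\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Harm}{Harm}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title{Exact Magnetic Modular Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen the divisibility theorem of Li and Neururer by showing that their magnetic modular forms are exact differentials on a Kuga--Sato variety. As a consequence, their antiderivatives are diagonals of rational functions. The same holds in every weight and level for forms with suitable poles at CM points, after applying a Hecke operator that kills the cusp forms. When there are no cusp forms, we determine all forms whose antiderivative is a diagonal. For the form of Broadhurst and Zudilin, we write the antiderivative in terms of Catalan numbers.
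\end{abstract}
\maketitle

\section{Introduction.}
Let $f=\sum_n a(n)q^n$ be a meromorphic modular form of weight $k\ge3$ on a congruence subgroup. Here $q:=\ebf(z/h):=e^{2\pi iz/h}$, with $z$ in the upper half plane $\Hc$ and $h$ the width of $\infty$. One calls $f$ \emph{magnetic} if there is a positive integer $C$ such that
\begin{equation}\label{eq:div}
C\,a(n)\in n\overline{\Zb}\quad\text{for all } n.
\end{equation}
The antiderivative $\tilde f:=\sum_{n\neq0}a(n)q^n/n$ then has bounded denominators. The obvious examples are $(k-1)$-st derivatives of forms of weight $2-k$.

A different example came from the work of Broadhurst and Zudilin \cite{BZ} on Hall plates, namely
\[
\phi:=\eta(2z)^4\eta(4z)^4\,\frac{1-96\psi^2+256\psi^4}{(1+16\psi^2)^2},\qquad
\psi:=\frac{\eta(2z)^4\eta(8z)^8}{\eta(4z)^{12}},
\]
of weight $4$ on $\Gamma_0(8)$. They conjectured that \eqref{eq:div} holds with $C=1$. Li and Neururer \cite{LN} constructed theta lifts $\phi_d$ for $d\equiv1,3,7\bmod 8$, with $\phi_1=-4\phi$, and proved this divisibility for every square-free $d$. Forms of level one were then treated by Pa\c{s}ol and Zudilin \cite{PZ}, L\"obrich and Schwagenscheidt \cite{LS} and Zhang \cite{Zh}, and three forms of level two by Shvets \cite{Sh}. Allen, Long and Saad \cite{ALS} and Bordignon \cite{Bor} explained related congruences by $p$-adic cohomology. B\"onisch, Duhr and Maggio \cite{BDM} conjectured that a magnetic form is magnetic at every cusp, and that its periods vanish modulo its residues.

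These works read the divisibility off a theta lift, or prove it one prime at a time. We will show that it follows from a single algebraic identity: $\phi$ is a derivative after all, once elliptic variables are allowed. Call $f$ \emph{exact} if
\begin{equation}\label{eq:exact}
\omega_f:=f(z)\,dz\wedge dw_1\wedge\dots\wedge dw_{k-2}=d\beta
\end{equation}
for a rational form $\beta$ on the $(k-2)$-fold fibre power of the universal elliptic curve of some level.

The \emph{diagonal} of a power series $\sum c_{n_0,\dots,n_r}x_0^{n_0}\cdots x_r^{n_r}$ is $\sum c_{n,\dots,n}t^n$. Fix a modular function $t$ on the group of $f$, with algebraic coefficients and a simple zero at $\infty$. We say that \emph{$\tilde f$ is a diagonal} if, as a series in $t$, it is the diagonal of a rational function over $\overline\Qb$ that is regular at the origin.

Finally, call $f$ \emph{admissible} if its constant terms at all cusps vanish, and at each $z_0\in\Hc$ one of the following holds:
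\begin{enumerate}[(a)]
\item $\Res_{z_0}z^mf(z)\,dz=0$ for $0\le m\le k-2$;
\item $z_0$ is a CM point, and $(z-z_0)^{k-2}f(z)\,dz$ and $(z-\overline{z_0})^{k-2}f(z)\,dz$ have no residue at $z_0$.
\end{enumerate}
This is a finite check on principal parts and constant terms. The three notions are related as follows.

\begin{thm}\label{thm:diag}
Let $f$ have weight $k\ge3$ and algebraic Fourier coefficients.
\begin{enumerate}[\rm(1)]
\item If $f$ is exact, then it is magnetic at every cusp. If it also vanishes at $\infty$, then $\tilde f$ is a diagonal.
\item If $f$ vanishes at $\infty$ and $\tilde f$ is a diagonal, then $f$ is admissible. Moreover, all periods of its cohomology class lie in the $\Qb$-span of the numbers $2\pi i\Res_{z_0}z^mf(z)\,dz$ with $z_0\in\Hc$ and $0\le m\le k-2$.
\end{enumerate}
\end{thm}

Our main result goes from admissibility back to exactness.

\begin{thm}\label{thm:main}
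Let $f$ be admissible of any weight $k\ge3$ on $\Gamma_0(N)$ with character $\chi$. Let $T=\sum c_nT_n$ be a finite linear combination of Hecke operators that annihilates $S_k(N,\chi)$. Then $f|T$ is exact.

In particular, if $S_k(N,\chi)=0$, then for every meromorphic form $f$ of this weight, level and character that has algebraic coefficients and vanishes at $\infty$,
\[
f\text{ is admissible}\iff f\text{ is exact}\iff\tilde f\text{ is a diagonal}.
\]
\end{thm}

The hypothesis on $T$ cannot be weakened. Indeed, a non-zero cusp form is admissible, but a non-zero holomorphic top form on a smooth projective variety is not exact on any Zariski open set. For the forms of Li and Neururer we obtain the following.

\begin{thm}\label{thm:phi}
Every $\phi_d$ is exact, and $\tilde\phi_d$ is a diagonal. Furthermore,
\begin{equation}\label{eq:cat}
\tilde\phi=\sum_{m\ge0}C_{2m}\binom{2m}{m}^2t^{2m+1},\qquad
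t:=\frac{\psi(1-16\psi^2)}{(1+16\psi^2)^2}\in q\Zb[[q]],
\end{equation}
where $C_n=\binom{2n}{n}/(n+1)$ is the Catalan number.
\end{thm}

\begin{rmk}
Formula \eqref{eq:cat} makes the conjecture of Broadhurst and Zudilin evident. In general our method does not determine the constant $C$ in \eqref{eq:div}, and it concerns only the first antiderivative. For square-free $d>1$, the value $C=1$ rests on \cite{LN}.
\end{rmk}

The proof of Theorem \ref{thm:main} uses higher Chow cycles that bound Hecke correspondences. A link between such cycles and modular forms was proposed by Sreekantan \cite{Sr}. Du \cite{Du} recently proved the modularity of Heegner cycles in the Chow groups of Kuga--Sato varieties, also by way of graphs of isogenies. Prop.\ \ref{prop:mod} below is a statement of the same kind, and we claim no priority for relations of this type. We need it for arbitrary lattices, and give a complete proof with K3 surfaces. It borrows quasimaps from \cite{CK}, the embedding trick from \cite{Bo}, and a growth argument in the spirit of \cite{BR}. That exact forms have divisible expansion coefficients is a principle familiar from \cite{Ka}.

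\begin{question}
Is every magnetic form exact? Christol \cite{Ch} conjectured that globally bounded holonomic series are diagonals. By Theorem \ref{thm:diag}(2), this would give the vanishing of periods predicted in \cite{BDM} for all magnetic forms that vanish at $\infty$.
\end{question}

Section \ref{sec:prelim} sets up the cohomological language and contains the proof of Theorem \ref{thm:diag}. In section \ref{sec:3} we construct the cycles and deduce Theorems \ref{thm:main} and \ref{thm:phi}.

\section{Preliminaries.}\label{sec:prelim}
Throughout, $\nu:=k-2\ge1$. Cycles and cohomology classes may have complex coefficients, while Hodge structures are rational. Tate twists are written only where Hodge types matter.

\subsection{Cohomology Classes.}\label{subsec:coh}
Let $\Gamma$ be a principal congruence subgroup of level at least $3$. Let $\pi:\Ec\to Y:=\Gamma\backslash\Hc$ be the universal elliptic curve and $\Sb:=\Sym^\nu R^1\pi_*\Qb$. If the poles of $f$ on $Y$ lie in the finite set $\Sigma$, then $\omega_f$ defines a class $[f]$ in the summand $H^1(Y-\Sigma,\Sb)$ of $H^{k-1}(\Ec^\nu|_{Y-\Sigma})$. By Grothendieck's algebraic de Rham theorem, $f$ is exact if and only if $[f]$ vanishes on a dense Zariski open subset of $\Ec^\nu$.

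Residues give an exact sequence of mixed Hodge structures
\begin{equation}\label{eq:res}
0\to H^1(Y,\Sb)\to H^1(Y-\Sigma,\Sb)\to\bigoplus_{z_0\in\Sigma}\Sb_{z_0}(-1)\to0 .
\end{equation}
By Eichler--Shimura theory, the parabolic part $H^1_{\rm par}$ of the first term has types $(k-1,0)$ and $(0,k-1)$. The quotient by it has type $(k-1,k-1)$ and records the constant terms at the cusps.

The last term is pure of weight $k$. Its components of types $(k-1,1)$ and $(1,k-1)$ are the two residues in (b). The other components span a Hodge substructure if $z_0$ is a CM point, and $\Sb_{z_0}$ is irreducible if it is not. So $f$ is admissible if and only if $[f]$ has weights at most $k$ and its residue lies in a Hodge substructure whose types $(p,p')$ satisfy $p,p'\le\nu$.

\subsection{Motivic Classes.}
We use Bloch's higher Chow groups and their localization sequence \cite{Bl}. The cycle class map to Borel--Moore homology commutes with proper push-forward and with localization. On smooth varieties it also commutes with pull-backs and products.

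Let $\Yc\to T$ be a smooth projective family over a smooth variety, with cohomology sheaves $R^i$. We call $\alpha\in H^1(T,R^{2j})$ \emph{motivic} if, after a dominant \'etale base change, it is the Leray image of the class of an element of $\CH^{j+1}(\Yc,1)$ that is cohomologically trivial on the fibres. Taking a trace shows that the base change can be chosen to be an open immersion. Relative algebraic correspondences preserve motivic classes.

Let $u$ be a regular function on $T$ whose divisor $T_0$ is smooth. A punctured tubular neighbourhood of $T_0$ retracts to $T_0\times S^1$, with $S^1$ parametrized by $\arg u$. Restricting $\alpha\in H^1(T-T_0,R^{2j})$ to $T_0\times\{1\}$ gives its \emph{specialization} $\spe(\alpha)\in H^1(T_0,R^{2j})$. This commutes with maps of local systems, and it is ordinary restriction when $\alpha$ extends over $T_0$.

\begin{lemma}\label{lemma:sp}
If $\alpha$ is motivic, then so is $\spe(\alpha)$. This remains true if $\Yc\to T$ is a smooth proper algebraic space that is projective over $T-T_0$ and over $T_0$.
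\end{lemma}
\begin{proof}
Shrink $T$ around the generic point of $T_0$ so that $\alpha$ comes from a cycle $\xi$ over $T-T_0$. By Chow's lemma \cite[5.7.14]{RG}, a blow-up $\Yc'\to\Yc$ with centre over $T_0$ is quasi-projective. Multiply $\xi$ by the unit $u$, take the boundary in $\Yc'|_{T_0}$, and push it to $\Yc|_{T_0}$. On cohomology this operation is the residue of the cup product with $d\log u$, which is a non-zero multiple of $\spe$.
\end{proof}

\subsection{Lattices.}\label{subsec:lat}
For an even lattice $L$ with quadratic form $Q$, let $\rho_L$ be the Weil representation on $\Cb[L^\vee/L]$, in which $\tau\mapsto\tau+1$ multiplies $\ef_\mu$ by $\ebf(Q(\mu))$. We need the following case of M\"uller's solution of the basis problem.

\begin{thm}[\cite{Mu}]\label{thm:basis}
Let $A$ be a discriminant form of signature $0\bmod8$ with at most six generators, and let $\kappa\ge8$ be an integer. Every cusp form of weight $\kappa$ for the Weil representation of $A$ is a linear combination of theta series
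\[
\sum_{\mu\in A}\ef_\mu\sum_{y\in\iota(\mu)}p(y)\,\ebf(Q(y)\tau).
\]
Here $K$ is a positive definite even lattice of rank $16$, $\iota:A\to K^\vee/K$ is an isometry, and $p$ is harmonic and homogeneous of degree $\kappa-8$.
\end{thm}

For the following facts on K3 surfaces and lattices we refer to \cite{Hu}. For a general form $F$ of bidegree $(4,4)$ on $\Pb^1\times\Pb^1$, the double cover
\begin{equation}\label{eq:K3}
X:\quad v^2=F(s,u)
\end{equation}
is a K3 surface, and $s:X\to\Pb^1$ is a genus one fibration with integral fibres. Let $\sigma$ be the covering involution, and $e_1,e_2$ the fibre classes of $s$ and $u$. We give $\Lambda=H^2(X,\Zb)$ the form $Q(\lambda)=-\lambda^2/2$. Then $e_1,e_2$ span a primitive sublattice $\Lambda_0\cong U(2)$, where $U$ is the hyperbolic plane, and this embedding is unique up to isometry. The complement $M\cong U^2\oplus D_{16}$ has signature $(18,2)$, and $\sigma$ acts on it by $-1$.

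Let $\Rc\subset M^\vee$ be the set of projections of the classes $P\in\Lambda$ with $P\cdot e_1=1$. It consists of the two cosets of $M$ glued to
\[
R:=\{e_2/2,\ (e_1+e_2)/2\}\subset\Lambda_0^\vee/\Lambda_0,
\]
on which $Q$ is $0$ and $1/2$ modulo $\Zb$ respectively. If $P^2=-2$ and $P\cdot e_2=d$, then
\begin{equation}\label{eq:norm}
P=\tfrac12(de_1+e_2)+\lambda,\qquad\lambda\in\Rc,\quad Q(\lambda)=1+d/2 .
\end{equation}

Let $\Dc$ be a component of the period domain of $M$. Let $\Gamma_M$ be the group of isometries preserving $\Dc$ and acting trivially on $M^\vee/M$. By Eichler's criterion, for each $m\in\frac12\Zb_{>0}$ the vectors $\lambda\in\Rc$ that are primitive in $M^\vee$ and have $Q(\lambda)=m$ form one $\Gamma_M$-orbit.

Let $S_M$ be the quotient of $\Dc$ by a neat principal congruence subgroup of $\Gamma_M$. The surfaces \eqref{eq:K3} have $18$ moduli, so their period map is dominant. We may therefore fix a finite \'etale cover $B$ of a dense $\Gamma_M$-stable open set $S_M^\circ\subset S_M$, and a family $\Xc\to B$ of such surfaces with the given periods. We take the coefficients of $F$ to be regular functions on $B$.

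\subsection{Heegner Divisors with Coefficients.}\label{subsec:div}
Let $V:=M_2(\Qb)$ with $Q=\det$, whose period domain is $\Hc^2$. The following notation applies to both $V$ and $M$. Let $\Harm^j$ be the space of traceless symmetric $j$-tensors, and $\lambda^{[j]}$ the projection of $\lambda^{\otimes j}$ to it. For $Q(\lambda)>0$, let $\delta_\lambda$ be the linking number with the divisor $\lambda^\perp$ in the period domain. The domain is contractible, so a class in $H^1$ of the complement of a locally finite union of these divisors is determined by its residues. By a \emph{Heegner divisor} we mean such a class of the form
\begin{equation}\label{eq:Z}
Z=\sum_{Q(\lambda)>0}c(\lambda)\,\lambda^{[j]}\delta_\lambda ,
\end{equation}
where $c$ is invariant under a congruence group and is supported on lattice vectors of bounded norm.

For $V$ we take $j=\nu$. A matrix $x=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of positive determinant has $x^\perp=\{(z,xz)\}$ and defines the quasi-isogeny $\Ec_z\to\Ec_{xz}$, $w\mapsto\det(x)w/(cz+d)$. In this way $V$ becomes the local system $R^1\boxtimes R^1$ on $Y^2$, with $\Harm^\nu(V)=\Sb\boxtimes\Sb$ and $x^{[\nu]}=\Sym^\nu(x)$. As a correspondence, $Z$ acts by
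\begin{equation}\label{eq:op}
f|Z=\sum_{x\in\Gamma\backslash V,\ \det x>0}c(x)\det(x)^{k-1}(cz+d)^{-k}f(xz).
\end{equation}
We call $Z$ \emph{motivic} if, for some $\Gamma$, it is pulled back from a class on an open subset of $Y^2$ that is motivic for the family $(\Ec\times\Ec)^\nu$. Such a $Z$ is a residue, so its class in $H^2(Y^2,\Sb\boxtimes\Sb)$ vanishes. Hence \emph{a motivic divisor annihilates $H^1_{\rm par}$}.

For $M$ we take $j\ge2$ even. A class on an open subset of $S_M$ is called motivic if its pull-back to $B$ is motivic for $\Xc^j$, and motivic divisors are defined as before. By the Torelli theorem this does not depend on $\Xc\to B$. In particular, traces from $B$ and $\Gamma_M$-translates of motivic classes are motivic.

\begin{lemma}\label{lemma:mon}
Let $\alpha$ be a class in $H^1$ of a dense open subset of $S_M$ with coefficients in $\Harm^j(M)$. Its residue along a prime divisor $D$ vanishes, unless $D$ is the image of some $\lambda^\perp$. In that case it is a multiple of $\lambda^{[j]}$.
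\end{lemma}
\begin{proof}
The residue is invariant under the monodromy of a dense open subset of $D$. Let $M'\subset M_\Qb$ be the transcendental part at a very general point of $D$. Since $\dim D=17$, we have $\dim M'\ge19$, and $M'$ has only scalar Hodge endomorphisms. So its Hodge group is $\SO(M')$ \cite{Za}. The connected algebraic monodromy group is normal in it \cite{An}, and is non-trivial because the periods vary. It therefore equals $\SO(M')$. The invariants of this group in $\Harm^j(M)$ are $0$ if $M'=M_\Qb$, and $\Cb\lambda^{[j]}$ if $M'$ is the complement of $\lambda$.
\end{proof}

\subsection{Diagonals.}
\begin{proof}[Proof of Theorem \ref{thm:diag}(1)]
Exactness and algebraicity are preserved by $\SL_2(\Zb)$, so we work at $\infty$. Put $\zeta_a:=\ebf(w_a)$. Averaging $\beta$, we may assume that it is invariant under $z\mapsto z+h$. Rescale it so that
\begin{equation}\label{eq:beta}
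d\beta=f\,\frac{dq}q\wedge\frac{d\zeta_1}{\zeta_1}\wedge\dots\wedge\frac{d\zeta_\nu}{\zeta_\nu}.
\end{equation}
The right side is defined over $\overline\Qb$. After specializing its coefficients, $\beta$ is defined over a number field, with ring of integers $\mathcal O$. The function field of $\Ec^\nu$ is generated by modular functions and normalized Weierstrass functions, and
\begin{equation}\label{eq:tate}
\frac{\wp(z,w_a)}{(2\pi i)^2}=\frac1{12}+\frac{\zeta_a}{(1-\zeta_a)^2}+\sum_{n\ge1}\sum_{m|n}m(\zeta_a^m+\zeta_a^{-m}-2)q^{hn}.
\end{equation}
So \eqref{eq:beta} reads $f=q\partial_qg_0+\sum_a\zeta_a\partial_{\zeta_a}g_a$, with all $g_a$ in the fraction field of $\mathcal O[\zeta_1^{\pm1},\dots,\zeta_\nu^{\pm1}][[q]]$.

For a prime $\pf$ of $\mathcal O$, the $\pf$-adic completion of $\mathcal O_\pf((\zeta_1))\cdots((\zeta_\nu))((q))$ is a discrete valuation ring, since its reduction is a field. Its fraction field contains the $g_a$. The derivations and the constant term in $\zeta_1,\dots,\zeta_\nu$ extend to it by continuity. Taking constant terms gives $v_\pf(a(n))\ge v_\pf(n)+v_\pf(g_0)$. As $v_\pf(g_0)\ge0$ for almost all $\pf$, this proves \eqref{eq:div}.

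Now let $f$ vanish at $\infty$. Put $\zeta_0:=q/(\zeta_1\cdots\zeta_\nu)^2$ and
\[
x_a:=\frac{\wp(z,w_a)}{(2\pi i)^2}\frac{E_4}{E_6}-\frac1{12}\quad(1\le a\le\nu),\qquad x_0:=\frac t{(x_1\cdots x_\nu)^2}.
\]
By \eqref{eq:tate}, each $x_a$ is $\zeta_a$ times a unit near $(\zeta_0,\dots,\zeta_\nu)=0$. So these rational functions on $\Ec^\nu$ are local coordinates there. Write
\[
\frac{dt}t\wedge\beta=g\,\frac{dx_0}{x_0}\wedge\dots\wedge\frac{dx_\nu}{x_\nu}.
\]
The function $g$ is meromorphic at the origin and algebraic over $\overline\Qb(x)$. For a suitable non-zero polynomial $A$, the product $Ag$ is integral over $\overline\Qb[x]$, hence is an algebraic power series.

For a large integer $e$, the unimodular substitution $x_a=\prod_{b\ge a}y_b^{e^{b-a}}$ turns $A$ into a monomial times a unit, because its lexicographically first term then divides all the others. We get $t=y^{\mathbf a}$ with all $\mathbf a_b\ge1$, and $g=y^{-\mathbf b}G(y)$ with $\mathbf b\ge0$ and $G=\sum G_{\mathbf n}y^{\mathbf n}$ algebraic.

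A small generic torus $|y_b|=\epsilon_b$ avoids the poles of $\beta$, if we include their equation in $A$. Over it, Stokes' theorem gives
\[
\int t^{-n}d\beta=n\int t^{-n}\frac{dt}t\wedge\beta .
\]
The left integrand is holomorphic off the coordinate hyperplanes, so it can be integrated over a torus in the $\zeta_a$ instead. By \eqref{eq:beta}, it follows that the coefficient of $t^n$ in $\tilde f$ is $G_{n\mathbf a+\mathbf b}$ for $n\ge1$. Up to a constant, $\tilde f$ is thus the diagonal of
\[
\sum_{\mathbf n\ge0}G_{\mathbf a_0\mathbf n_0+\mathbf b_0,\dots,\mathbf a_\nu\mathbf n_\nu+\mathbf b_\nu}\,y^{\mathbf n}.
\]
This series is algebraic, since it arises from $G$ by removing initial terms in each variable and averaging over roots of unity. By Denef and Lipshitz \cite[Theorem 6.2]{DL}, the diagonal of an algebraic power series is the diagonal of a rational function.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diag}(2)]
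Let $\tilde f\ne0$ be the diagonal of $G(x_0,\dots,x_r)$. Consider the complement of the poles of $G$ in $x_0\cdots x_r=t$. Its $r$-th cohomology forms a variation of mixed Hodge structure $\Hb$ of geometric origin on $Y-\Sigma$, for $\Sigma$ large enough. Near the cusp, $\tilde f$ is the integral of a section $\omega$ of $\Hb\otimes\mathcal O$ over the small torus $\gamma$ at the origin.

The family can be compactified without changing it near the origin. Hence integration over $\gamma$ is the restriction from the limit mixed Hodge structure \cite{SZ} to the top cohomology $\Qb(-r)$ of the Milnor fibre of $x_0\cdots x_r$. So $\gamma$ is a Hodge class in the limit of $\Hb^\vee(-r)$. Likewise, the product $\gamma'$ of the vanishing cycles of $\Ec$ is a Hodge class in the limit of $\Sb^\vee(-\nu)$.

We claim that the local system $\Kb\subset\Hb^\vee(-r)\oplus\Sb^\vee(-\nu)$ generated by $(\gamma,\gamma')$ is a subvariation, after passing to a finite cover on which the algebraic monodromy group $\mathcal G_1$ is connected. Indeed, $\mathcal G_1$ is normal in the Tannaka group $\mathcal G$ of the variation, which is its generic Mumford--Tate group \cite{An}. Representations of $\mathcal G/\mathcal G_1$ are constant variations by the theorem of the fixed part \cite{SZ}. So the Mumford--Tate group of the limit maps onto $\mathcal G/\mathcal G_1$. That group fixes $(\gamma,\gamma')$, hence $\Kb$ is $\mathcal G$-stable.

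By analytic continuation, there is a constant $c\neq0$ such that every local section $(\gamma_1,\gamma_1')$ of $\Kb$ satisfies
\begin{equation}\label{eq:cont}
d\int_{\gamma_1}\omega=c\int_{\gamma_1'}\omega_f .
\end{equation}
The right side is $f(z)\,dz$ times a polynomial that determines $\gamma_1'$. So $\Kb\to\Hb^\vee(-r)$ is injective. The other projection is onto, because $\Sb$ is irreducible. Therefore $\Kb^\vee$ contains $\Sb(\nu)$ and is a quotient of $\Hb(r)$, whose types satisfy $p,p'\le0$.

By \eqref{eq:cont}, $[f]$ dies in $H^1(\Kb^\vee)$, so it comes from $H^0(\Kb^\vee/\Sb(\nu))$. Since pull-back to a finite cover is injective, $[f]$ lies in $\mathfrak N_\Cb$ for a mixed Hodge substructure $\mathfrak N\subset H^1(Y-\Sigma,\Sb)$ with $p,p'\le\nu$. Such an $\mathfrak N$ meets the first term of \eqref{eq:res} trivially. So it is pure of weight $k$ and $f$ is admissible. Moreover the residue map has a rational left inverse on $\mathfrak N$, which expresses the periods of $[f]$ rationally through its residues.
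\end{proof}

\section{Sections, Relations and Hecke Operators.}\label{sec:3}
We first construct enough motivic divisors, and then use them to produce the form $\beta$ in \eqref{eq:exact}. In this section, $q=\ebf(\tau)$ until the proof of \eqref{eq:cat}.

\subsection{Relations among Heegner Divisors.}
For an even lattice $L\subset V$ of full rank, $\mu\in L^\vee/L$ and $m>0$, let $Z(m,\mu)$ be the sum of $x^{[\nu]}\delta_x$ over all $x\in\mu+L$ with $\det x=m$. Let $\ell$ be a linear functional on the Heegner divisors of $V$ that vanishes on the motivic ones.

\begin{prop}\label{prop:mod}
The series $\Theta_{\ell,L}:=\sum_{\mu,\,m>0}\ell(Z(m,\mu))\,q^m\ef_\mu$ is a cusp form of weight $k$ for $\rho_L$.
\end{prop}

The proof takes three lemmas. Let $\Delta_1,\Delta_\sigma\subset\Xc^2$ be the graphs of the identity and of $\sigma$. Beauville and Voisin \cite[Prop.\ 2.6]{BV} showed that on a K3 surface the push-forward of a divisor $e$ along the diagonal is $e\times o+o\times e$, where $o$ is the canonical zero-cycle. For $e=e_1$ this is invariant under $\sigma\times1$. After shrinking $S_M^\circ$ once and for all, we thus have
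\begin{equation}\label{eq:BV}
(\Delta_1-\Delta_\sigma)\cdot\pr_1^*e_1=0\quad\text{in }\CH(\Xc^2).
\end{equation}
We write $(s_i,u_i,v_i)$ for the coordinates on the $i$-th factor of $\Xc^j$, and $\sigma_i$ for its involution.

\begin{lemma}\label{lemma:proj}
There is a self-correspondence $\Pi$ of $\Xc^j$ over $B$ that induces the projection onto $\Harm^j(M)$ and annihilates the following classes in $\CH(\Xc^j)$:
\begin{enumerate}[\rm(i)]
\item classes pulled back from $(\Pb^1\times\Pb^1)^j$;
\item cycles supported where two of the $s_i$ coincide.
\end{enumerate}
\end{lemma}
\begin{proof}
The projector $\frac12(\Delta_1-\Delta_\sigma)$ defines a self-dual relative Chow motive $\mathfrak h$ of rank $20$ with realization $M$. The same cycle is the unit $\qf\in\Sym^2\mathfrak h$ of the duality. On $\Sym\mathfrak h$, multiplication by $\qf$ and contraction satisfy the same commutation relation as on a quadratic space of dimension $20$, since this relation uses only the duality axioms and the rank. So the classical formula for harmonic projection defines a projector $\Pi$ that factors through $\Sym^j\mathfrak h$ and kills multiples of $\qf$. It kills (i), as these classes are $\sigma_1$-invariant.

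For (ii), we may assume $s_1=s_2$. This locus is fibred over $\Pb^1\times\Xc^{j-2}$ with fibres $C\times C$, where $C$ is an integral curve of arithmetic genus one. Let $\epsilon$ be the projector onto cycles that are symmetric in the first two factors and anti-invariant under $\sigma_1$ and $\sigma_2$. Then $\Pi=\Pi\epsilon$.

We claim that $\epsilon\CH(C\times C)$ is spanned by $\Delta_1-\Delta_\sigma$. This can be checked over an algebraically closed field. If $C$ is singular, then $\CH(C\times C)$ is a quotient of $\CH(\Pb^1\times\Pb^1)$, on which $\sigma_1$ acts trivially. If $C$ is smooth, choose the origin so that $\sigma=-1$. The sum map makes $\Sym^2C$ a $\Pb^1$-bundle over $C$. So the symmetric $\sigma_1\sigma_2$-invariant cycles are spanned by
\[
C\times C,\qquad 0\times C+C\times0,\qquad(0,0),\qquad\Delta_\sigma .
\]
The first three are $\sigma_1$-invariant, which proves the claim.

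Now use localization and induction on the dimension of the image in $\Pb^1\times\Xc^{j-2}$. Every cycle in the image of $\epsilon$ is then equivalent to $\Delta_1-\Delta_\sigma$ times a class pulled back from $\Pb^1\times\Xc^{j-2}$. By the projective bundle formula and \eqref{eq:BV}, it is a multiple of $\qf$.
\end{proof}

For even $j\ge2$, let $\mathrm{Rel}_j$ be the space of finitely supported sequences $(c_m)_{m\in\frac12\Zb_{>0}}$ for which
\begin{equation}\label{eq:rel}
\sum_{\lambda\in\Rc,\ Q(\lambda)>0}c_{Q(\lambda)}\,\lambda^{[j]}\delta_\lambda
\end{equation}
is motivic. Let $\Nc_j$ be the space of formal series $\sum_{m\in\frac12\Zb_{>0}}b_mq^m$ with $\sum b_mc_m=0$ for all $(c_m)\in\mathrm{Rel}_j$.

\begin{lemma}\label{lemma:count}
We have $\dim\Nc_j\le j/4+O(1)$, with an absolute implied constant.
\end{lemma}
\begin{proof}
Fix $d\ge j/4$ and put $m:=1+d/2$. Discarding finitely many $d$, independently of $j$, we may assume that $\lambda^\perp$ meets $S_M^\circ$ for the primitive $\lambda\in\Rc$ of norm $m$.

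Let $\ubf$ be a pair of binary forms in $s$ of degree $d$, and $\vbf$ a binary form of degree $2d+2$. With weights $1$ and $2$, the non-zero $(\ubf,\vbf)$ form a weighted projective stack $\mathbb W$ of dimension $4d+4$. Let $\Xc^{(j)}\subset\Xc^j$ be the open set where the $s_i$ are distinct. On $\Xc^{(j)}\times\mathbb W$ we impose three groups of equations in turn.
\begin{enumerate}[(1)]
\item The $j$ equations $\ubf(s_i)\wedge u_i=0$. Where they hold, write $\ubf(s_i)=r_iu_i$.
\item The $j$ equations $\vbf(s_i)=r_i^2v_i$. Where these also hold, the form $\vbf^2-F(s,\ubf)$ of degree $4d+4$ vanishes at every $s_i$. So it is divisible by $\prod_i(s\wedge s_i)$.
\item The vanishing of the $4d+5-j$ coefficients of the quotient.
\end{enumerate}
Each equation is a section, on the zero scheme of the earlier ones, of a line bundle pulled back from $(\Pb^1\times\Pb^1)^j\times\mathbb W$. Intersect successively with these $4d+5+j$ pseudo-divisors \cite[\S2.3]{Fu} and push forward to $\Xc^{(j)}$. This gives a cycle of codimension $j+1$ supported on the image of the common zero locus. Its class is pulled back from $(\Pb^1\times\Pb^1)^j$. By Lemma \ref{lemma:proj}, its closure $\mathfrak z$ satisfies
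\begin{equation}\label{eq:triv}
\Pi\mathfrak z=0\quad\text{in }\CH^{j+1}(\Xc^j).
\end{equation}

On the zero locus we have $\vbf^2=F(s,\ubf)$, so $\ubf\neq0$. If $r$ is the greatest common divisor of the entries of $\ubf$, then $(\ubf/r,\vbf/r^2)$ is a section $P$ of $X\to\Pb^1$ with $P\cdot e_2=d-\deg r$. By \eqref{eq:norm}, $\mathfrak z$ lies over the divisors $\lambda^\perp$ with $\lambda\in\Rc$ and $Q(\lambda)\le m$.

Let $\lambda\in\Rc$ be primitive of norm $m$, and let $X$ be very general on $\lambda^\perp$. The class $P$ in \eqref{eq:norm} is effective by Riemann--Roch. Since the fibres are integral, it is a section plus $n$ fibres, and $P^2=-2$ forces $n=0$. The only Hodge classes in $M^\vee$ are the multiples of $\lambda$, so $P$ and $\sigma P$ are the only sections of degree at most $d$. Hence the zero locus over $X$ is the part of $P^j\sqcup(\sigma P)^j$ where the $s_i$ are distinct. As $X$ varies in $\lambda^\perp$, these sets sweep out components of the expected dimension $\dim B-1+j$. They therefore occur in $\mathfrak z$ with positive multiplicities. Since $j$ is even, the fibre class of $\Pi\mathfrak z$ is a positive multiple of $\lambda^{[j]}$.

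By \eqref{eq:triv} and localization, $\Pi\mathfrak z$ is the boundary of a higher Chow cycle defined away from the divisors above. Apply $\Pi$ to its class, take the trace to $S_M$, and average over $\Gamma_M$. We obtain a motivic class $\alpha_d$. By Lemma \ref{lemma:mon} and Eichler's criterion, it is the sum of
\begin{itemize}
\item a divisor \eqref{eq:rel} whose last non-zero coefficient is $c_m$, and
\item a Heegner divisor supported on $S_M-S_M^\circ$.
\end{itemize}
Here we use that every vector of $\Rc$ is an odd multiple of a primitive one in $\Rc$. The divisors of the second kind lie in a space whose dimension is bounded independently of $j$. Eliminating them among the $\alpha_d$ shows that $\mathrm{Rel}_j$ has codimension at most $j/4+O(1)$.
\end{proof}

Let $\Gamma^0(2)\subset\SL_2(\Zb)$ be the subgroup with even upper right entry. Write $\langle\cdot,\cdot\rangle$ for the bilinear pairing between $\rho_L$ and its dual $\rho_L^*$.

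\begin{lemma}\label{lemma:restr}
If $j\ge\nu$ is even and $\theta$ is a cusp form of weight $8+j-\nu$ for $\rho_L^*$ on $\Gamma^0(2)$, then $\langle\Theta_{\ell,L},\theta\rangle\in\Nc_j$.
\end{lemma}
\begin{proof}
In $\rho_{\Lambda_0}$, the vector $\ef_{e_2/2}+\ef_{(e_1+e_2)/2}$ is fixed by $\Gamma^0(2)$. Its other translates are $\ef_{e_2/2}-\ef_{(e_1+e_2)/2}$ and $\ef_0-\ef_{e_1/2}$, which are orthogonal to it. By induction to $\SL_2(\Zb)$, $\theta$ is therefore the contraction with this vector of a cusp form for $\rho^*_{L\oplus\Lambda_0}$. By Theorem \ref{thm:basis} and linearity, it suffices to treat
\[
\theta_\mu=\sum_{\varepsilon\in R}\ \sum_{y\in\iota(\mu,\varepsilon)}p(y)\,q^{Q(y)},\qquad\deg p=j-\nu,
\]
where $\iota$ is an anti-isometry from the discriminant form of $L\oplus\Lambda_0$ to that of $K$. Gluing along $\iota$ gives an even unimodular lattice of signature $(19,3)$ containing $\Lambda_0$ primitively. We identify it with $\Lambda$, so that $M_\Qb=V\oplus K_\Qb$ and $\Hc^2\subset\Dc$. For $\Gamma$ small enough, this induces a morphism $Y^2\to S_M$.

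Let $(c_m)\in\mathrm{Rel}_j$, with motivic class $\alpha$. Its pairing with $\langle\Theta_{\ell,L},\theta\rangle$ is $\ell(Z)$, where
\[
Z:=\sum_{x+y\in\Rc,\ \det x>0}c_{Q(x+y)}\,p(y)\,x^{[\nu]}\delta_x\qquad(x\in V,\ y\in K_\Qb).
\]
So we must show that $Z$ is motivic.

Define $\varpi:M^{\otimes j}\to\Harm^\nu(V)$ by projecting the first $\nu$ factors and contracting the others with $p$. Since $p$ is harmonic, $\varpi$ kills the symmetric multiples of $\qf$. Hence
\[
\varpi\big((x+y)^{[j]}\big)=p(y)\,x^{[\nu]}.
\]
This vanishes for $x=0$. So on $\Gamma^2\backslash\Dc$, the class $\varpi\alpha$ has no residue along the divisors containing $Y^2$, and extends over them. The class $\delta_{x+y}$ restricts to $\delta_x$ if $\det x>0$, and to zero for the other $x\ne0$. Therefore the restriction $\alpha'$ of $\varpi\alpha$ to $Y^2$ pulls back to $Z$.

It remains to see that $\alpha'$ is motivic. Over an algebraic closure of $\Cb(Y^2)$, draw a general curve in $S_M$ through the generic point of $Y^2$. Pass to a smooth cover of this curve over whose generic point the K3 family and the cycle defining $\alpha$ exist. The period map extends over the marked point, so the local monodromy is trivial. By the theorem of Kulikov, Persson and Pinkham (see \cite{LM}), a K3 surface with trivial monodromy in residue characteristic zero has, after a finite base change, a smooth proper model in algebraic spaces. Spreading out, we obtain a family $\Yc\to T$ and a divisor $T_0\subset T$ as in Lemma \ref{lemma:sp}, with a period map $T\to S_M$ that induces a dominant \'etale map $T_0\to Y^2$. By that lemma, $\spe(\alpha)$ is motivic for $\Yc^j|_{T_0}$. Moreover $\varpi\spe(\alpha)=\spe(\varpi\alpha)$ is the pull-back of $\alpha'$.

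Finally, $\varpi$ is algebraic. A very general fibre over $T_0$ has Picard number $18$ and transcendental part $V$, and $K$ consists of divisor classes. Since $(V,\det)\cong(V,2\det)$, the space $V$ is Hodge isometric to the transcendental part of the Kummer surface of an abelian surface isogenous to $\Ec_{z_1}\times\Ec_{z_2}$. Mukai \cite{Muk} proved that rational Hodge isometries between transcendental parts of K3 surfaces of Picard number at least $11$ are algebraic. The projector onto $\Sb\boxtimes\Sb$ is given by permutations. These cycles spread out after a dominant \'etale base change, so $\alpha'$ is motivic.
\end{proof}

\begin{proof}[Proof of Prop.\ \ref{prop:mod}]
First take $\nu=10$ and $L=M_2(\Zb)$, so that $Z(n,0)$ acts as a fixed multiple of $T_n$. Motivic divisors annihilate Ramanujan's $\Delta$. Hence there is an $\ell$ with $\Theta_{\ell,L}=\Delta$, and Lemma \ref{lemma:restr} gives
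\begin{equation}\label{eq:codim}
\Delta\cdot S_{j-2}(\Gamma^0(2))\subset\Nc_j\qquad(j\ge10).
\end{equation}
The left side has dimension $j/4+O(1)$. By Lemma \ref{lemma:count}, its codimension is bounded by an absolute constant $c_0$.

Now let $g=\langle\Theta_{\ell,L},\theta\rangle\in\Nc_j$ be any non-zero series from Lemma \ref{lemma:restr}. For even $w$, the same lemma gives $g\cdot M_w(\Gamma^0(2))\subset\Nc_{j+w}$. For large $w$, this space meets $\Delta\cdot S_{j+w-2}(\Gamma^0(2))$ non-trivially. So $g$ is a meromorphic modular form of weight $j+10$ on $\Gamma^0(2)$.

Let $\nu,\ell,L$ and $\theta$ all vary. Suppose that the resulting $g$ have poles at $r$ inequivalent non-elliptic points of $\Hc$. For each of these points, multiply a $g$ with a pole there by a form that is non-zero there and vanishes to high order at the others. We get $r$ elements of a single $\Nc_j$ that are independent modulo holomorphic functions. Hence $r\le c_0$. So all the poles lie in one discrete set $\mathcal P\subset\Hc$, in which we include the elliptic points.

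Both $\Theta_{\ell,L}$ and the forms $\theta$ take values in the $(-1)^\nu$-eigenspace of $\mu\mapsto-\mu$. In large weight, the values of the forms $\theta$ at any given non-elliptic point span this eigenspace, by Riemann--Roch. Solving a linear system shows that $\Theta_{\ell,L}$ is a meromorphic modular form of weight $k$ for $\rho_L$ on $\Gamma^0(2)$, with poles in $\mathcal P$.

For $b\in\Qb$, the components of $\Theta_{\ell,L}(\tau+b)$ are linear combinations of those of $\Theta_{\ell,L'}$ for a sublattice $L'\subset L$. So all rational translates of a pole lie in $\mathcal P$, and there is no pole in $\Hc$. Lastly, $\Theta_{\ell,L}$ transforms correctly under $\tau\mapsto\tau+1$, which together with $\Gamma^0(2)$ generates $\SL_2(\Zb)$. Its exponents are positive, so it is a cusp form.
\end{proof}

\subsection{Hecke Operators.}
We now return to meromorphic modular forms.

\begin{prop}\label{prop:exact}
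If $Z$ is a motivic Heegner divisor of $V$ and $f$ is admissible, then $f|Z$ is exact.
\end{prop}
\begin{proof}
Let $\alpha$ be the motivic class of $Z$. Let $z_0\in Y$ be a point at which $[f]$ has a residue $v\ne0$, and put $E:=\Ec_{z_0}$. The curve $Y\times\{z_0\}$ is not contained in the support of $Z$. By Lemma \ref{lemma:sp}, the restriction of $\alpha$ to it is motivic. The Leray components on an abelian scheme are cut out by the multiplication maps, so this restriction is the class of some
\[
\xi\in\CH^{\nu+1}(\Ec^\nu|_{Y^\circ}\times E^\nu,1),
\]
with $Y^\circ\subset Y$ dense and open. Viewing $\xi$ as a correspondence, we get $\xi(v)\in H^1(Y^\circ,\Sb)$.

Let $I$ be the sum of the pieces $I^{p,p'}$ with $p+p'=k$ in Deligne's functorial splitting of $H^1(Y^\circ,\Sb)$. By \eqref{eq:res}, the residue map is an isomorphism on $I$. Since $\xi$ is algebraic, $\xi(v)\in I$. As $f$ is admissible, $[f]$ lies in $I\oplus H^1_{\rm par}$. The operator $Z$ respects the splitting and kills $H^1_{\rm par}$, so $[f|Z]\in I$ too. By \eqref{eq:Z} and \eqref{eq:op}, the sum of the $\xi(v)$ over all $z_0$ has the same residues as $[f|Z]$, up to a fixed non-zero factor. So these two classes are proportional.

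It remains to show that $\xi(v)$ vanishes on a dense open subset of $\Ec^\nu$. By admissibility, $E$ has complex multiplication, and $v$ is a combination of K\"unneth monomials that each contain both $dw$ and $d\overline w$. The classes $dw\otimes d\overline w$ and $d\overline w\otimes dw$ on $E^2$ are complex combinations of divisor classes. After permuting factors, we may thus assume $v=[D]\times v'$ with $D$ a divisor on $E^2$.

Intersecting $\xi$ with $D$ and pushing forward gives
\[
\xi'\in\CH^{\nu}(\Ec^\nu|_{Y^\circ}\times E^{\nu-2},1),\qquad\xi'(v')=\pm\xi(v).
\]
The support of $\xi'$ has codimension at least $\nu-1>\dim E^{\nu-2}$. So its image in $\Ec^\nu|_{Y^\circ}$ is a proper closed subset, outside which $\xi(v)$ vanishes.
\end{proof}

By Prop.\ \ref{prop:mod}, a combination $\sum c(m,\mu)Z(m,\mu)$ is motivic as soon as the same combination of Fourier coefficients vanishes for every cusp form $G$ of weight $k$ for $\rho_L$. We apply this to two lattices.

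\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $L\cong U(N)^2$ consist of the integral matrices whose first column is divisible by $N$. Let $\mu=\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)\in L^\vee$, and put
\[
Z:=\sum_nc_n\sum_{a\in(\Zb/N\Zb)^\times}\chi(a)\,Z(n,a\mu).
\]
By \eqref{eq:op}, $f|Z$ is a non-zero multiple of $f|T$. Since $\mu$ is isotropic, a matrix in $\Gamma_0(N)$ with upper left entry $a'$ takes $G_{a\mu}$ to $G_{a'a\mu}$. Thus $g:=\sum_a\chi(a)G_{a\mu}$ lies in $S_k(N,\chi)$. The combination of coefficients of $G$ attached to $Z$ is the first coefficient of $g|T=0$. So $Z$ is motivic, and Prop.\ \ref{prop:exact} applies. The equivalences follow by taking $T=T_1$ and using Theorem \ref{thm:diag}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:phi}]
By \cite[Theorem 1.2]{LN} and its proof, $\phi_d$ vanishes at $\infty$ and transforms with a character under a group containing $\Gamma_0(8)$ that is transitive on the cusps. It satisfies $\phi_d|W=-\phi_d$ for the Fricke involution $W$. Its poles are CM points $z_0$, with principal parts those of multiples of $(z-z_0)^{-2}(z-\overline{z_0})^{-2}$. So $\phi_d$ is admissible.

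Let $L\cong U\oplus U(8)$ consist of the integral matrices with lower left entry divisible by $8$. The vectors of $L^\vee$ of determinant $1/8$ form the coset $\Gamma_0(8)\left(\begin{smallmatrix}0&-1/8\\1&0\end{smallmatrix}\right)$. Hence
\[
Z:=Z(1,0)-8\sum_\mu Z(1/8,\mu)
\]
acts in weight $4$ as a non-zero multiple of $1-W$. The component $G_0$ of a cusp form $G$ lies in $S_4(\Gamma_0(8))=\Cb\,\eta(2\tau)^4\eta(4\tau)^4$, on which $W=1$. Therefore
\[
\sum_\mu G_\mu(\tau)=8\tau^{-4}G_0(-1/\tau)=\tfrac18G_0(\tau/8).
\]
Comparing coefficients of $q^{1/8}$ shows that $Z$ is motivic. So $\phi_d$ is exact by Prop.\ \ref{prop:exact}, and $\tilde\phi_d$ is a diagonal by Theorem \ref{thm:diag}.

For \eqref{eq:cat}, let $q=\ebf(z)$ and $\vartheta:=\sum_{n\in\Zb}q^{2n^2}$. Then $4\psi$ is Jacobi's modulus for the nome $q^2$. We use the classical identities \cite[Chapters 2, 3 and 5]{BB}
\begin{gather*}
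\eta(2z)^4\eta(4z)^4=\psi(1-16\psi^2)\vartheta^8,\qquad q\frac{d\psi}{dq}=\psi(1-16\psi^2)\vartheta^4,\\
(1+16\psi^2)\vartheta^4={}_3F_2\big(\tfrac14,\tfrac12,\tfrac34;1,1;256t^2\big)=\sum_{m\ge0}\binom{4m}{2m}\binom{2m}m^2t^{2m}.
\end{gather*}
Since $dt/d\psi=(1-96\psi^2+256\psi^4)/(1+16\psi^2)^3$, the first two give
\[
\phi\,\frac{dq}q=(1+16\psi^2)\,\vartheta^4\,dt .
\]
Inserting the third and integrating yields \eqref{eq:cat}.
\end{proof}

To illustrate \eqref{eq:cat}, we list the first terms:
\begin{align*}
\psi&=q-4q^3+14q^5+O(q^7),\\
t&=q-52q^3+1870q^5+O(q^7),\\
\tilde\phi&=t+8t^3+504t^5+O(t^7)=q-44q^3+1126q^5+O(q^7),\\
\phi&=q-132q^3+5630q^5+O(q^7).
\end{align*}

\end{document}
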